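\documentclass[leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\curl}{\mathrm{curl}\,}
\newcommand{\pt}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Periodic gaits of Navier--Stokes swimmers \\ for strokes of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a body that deforms periodically in an unbounded Navier--Stokes fluid, in dimension two or three, and that is free to translate and to rotate. When the body has the density of the fluid, we prove that every smooth stroke produces a periodic gait: a time-periodic weak solution of the coupled system, with the fluid at rest at infinity. No symmetry is assumed, and the amplitude of the stroke and the Reynolds number are arbitrary. The result also covers rigid bodies of any density driven by a periodic tangential boundary velocity. In the plane, the energy method gives no information on the velocity at infinity, and hence none on the swimming speed. We recover it by transporting the mean Bernoulli pressure along a slowly widening stream tube.
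\end{abstract}

\section{Introduction}

Let $n\in\{2,3\}$. We study a swimmer immersed in a viscous incompressible fluid that fills the rest of~$\R^n$. In a frame moving with the swimmer, the equations are
\begin{equation}\tag{SW}\label{SW}
\left\{
\begin{aligned}
&\pt_t v+(v-V)\cdot\nabla v+Av=\Delta v-\nabla p,\qquad \Div v=0 &&\text{in }\Omega(t),\\
&v=V+w+s &&\text{on }\pt S(t),\\
&\int_{S(t)}\rho\,\bigl[(\pt_t+w\cdot\nabla+A)(V+w)\bigr]\cdot\Gamma\dd x
=\int_{\pt S(t)}\bigl(2D(v)\nu-p\nu\bigr)\cdot\Gamma\dd\sigma &&\text{for all rigid }\Gamma,\\
&v\to0 &&\text{as }|x|\to\infty .
\end{aligned}\right.
\end{equation}
Here $S(t)$ is the region occupied by the body, $\Omega(t)=\R^n\setminus S(t)$, $\nu$ is the unit normal pointing into the fluid, and $D(v)$ is the symmetric part of $\nabla v$. The shape $S(t)$, the deformation velocity $w$, the density $\rho$ of the body and the tangential velocity $s$ (which models cilia or belts) are given, and are $T$-periodic in time. The unknowns are the velocity $v$ and the pressure $p$ of the fluid, and the rigid velocity of the frame,
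\[
V(x,t)=\xi(t)+A(t)x,\qquad \xi(t)\in\R^n,\quad A(t)\text{ skew-symmetric}.
\]
The third line of~\eqref{SW} says that no external force or torque acts on the body. A $T$-periodic solution is called a \emph{periodic gait}. It describes the cruising regime associated with the stroke.

The initial value problem for a deformable swimmer in a bounded plane domain was solved by San Mart\'in, Scheid, Takahashi and Tucsnak~\cite{SSTT}. The theory of permanent regimes was developed by Galdi~\cite{G97,G99}, who constructed steady self-propelled motions of rigid bodies. In $\R^3$, Ne\v{c}asov\'a, Roy and Silvestre~\cite{NRS} recently obtained such motions for large boundary velocities with small flux. For periodic gaits, the available results are perturbative and three-dimensional: Galdi~\cite{G20} treated a body of fixed shape with small periodic boundary data, and Galdi, Muha and Rado\v{s}evi\'c~\cite{GMR} treated deformations of small amplitude. Periodic weak solutions for large data are known in related problems, for instance when the motion of the body is prescribed~\cite{GS}; see also~\cite{BG}. To our knowledge, the existence of a periodic gait has remained open for strokes of finite amplitude and, in the plane, even for small strokes without symmetry.

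There are two obstacles. The first is that a large deformation exchanges energy with the rigid motion of the body, through quadratic terms that Hopf's classical extension does not make small. We will see that these terms only involve the first and second moments of the \emph{excess} density $\rho-1$. In particular, they cancel when the body has the density of the fluid.

The second obstacle is specific to the plane, and lies at the root of the Stokes paradox. A function with finite Dirichlet integral in $\R^2$ need not have a limit at infinity, and constants belong to the completion of $C_c^\infty(\R^2)$ in the Dirichlet norm. So the energy inequality neither bounds $\xi$ nor gives a meaning to the last line of~\eqref{SW}. Yet it is this line that defines the swimming speed. For \emph{steady} plane flows, the existence of a limit at infinity was established by Gilbarg and Weinberger~\cite{GW}, Amick~\cite{Am}, and Korobkov, Pileckas and Russo~\cite{KPR1,KPR2}; see also~\cite{GKR}. These works rely on maximum principles and on the level sets of the vorticity and of the Bernoulli pressure. Such tools are lost for the time average of a periodic flow, which is forced by the Reynolds stress.

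We prove in this paper that periodic gaits exist in both dimensions, with no restriction on the size of the stroke. We first add a friction term with coefficient $\varepsilon>0$, which produces periodic solutions of finite energy. Their mean velocity $m_R$ at distance $R$ from the body is shown to satisfy
\begin{equation}\label{intro-ode}
m_R'+Am_R+\varepsilon m_R=O(R^{-1/2})\qquad\text{in }L^1(0,T),
\end{equation}
uniformly in $\varepsilon$. If a plane swimmer changes its orientation after one stroke, then~\eqref{intro-ode} and periodicity force $m_R\to0$. If it recovers its orientation, then~\eqref{intro-ode} is resonant. In that case we pass to the limit after a Galilean boost, and we prove directly that the limit flow converges at infinity. To do so, we test the time-averaged equations with the solenoidal field
\[
\nabla^\perp\Bigl[G\bigl(\psi(x)/|x|^{\kappa}\bigr)\Bigr],\qquad \kappa=17/18,
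\]
where $\psi$ is the mean stream function and $G$ is a smooth step. This field lives in a tube that is wide enough for the viscous and Reynolds stresses to be negligible, and thin enough for the Bernoulli law to hold along it.

The results are stated in Section~2. Section~3 contains the notations, the lifting of the boundary data and a compactness lemma. The proofs occupy Section~4: we solve the damped problem in Subsection~\ref{sub:damped}, establish~\eqref{intro-ode} in Subsection~\ref{sub:means}, and remove the damping in Subsection~\ref{sub:conv}. The far field of plane periodic flows is analysed in Subsection~\ref{sub:far}, and the argument is concluded in Subsection~\ref{sub:end}.

\section{The main result}

We choose the units so that the density and the viscosity of the fluid are equal to one, and the body stays in the open unit ball $B_1$ of the moving frame. A \emph{stroke} consists of the following data.
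\begin{itemize}
\item[(a)] A nonempty compact set $S_0\subset B_1$, which is the closure of a smooth open set and has connected complement. It may have several components.
\item[(b)] A smooth $T$-periodic family $X_t$ of diffeomorphisms of $\R^n$, equal to the identity for $t=0$ and outside~$B_1$. We put $S(t)=X_t(S_0)$ and $w=(\pt_tX_t)\circ X_t^{-1}$. Each component of $S(t)$ has constant volume.
\item[(c)] A smooth density $\rho>0$ on $S(t)$, with $\pt_t\rho+\Div(\rho w)=0$. We extend it by $\rho=1$ in $\Omega(t)$.
\item[(d)] A smooth $T$-periodic tangent field $s$ on $\pt S(t)$, possibly zero.
\end{itemize}
Our only further assumption concerns the moments of the excess density. We require that, for all $t$ and all constant skew-symmetric matrices $B\ne0$,
\begin{equation}\tag{M}\label{M}
\frac{\mathrm d}{\mathrm dt}\int(\rho-1)\,x\dd x=0,
\qquad
\frac{\mathrm d}{\mathrm dt}\int(\rho-1)\,|Bx|^2\dd x>-2|S_0|\,|B|^2,
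\end{equation}
where $|B|^2=\sum_{i,j}B_{ij}^2$. Both derivatives vanish, so that~\eqref{M} holds, in the two basic models of swimming:
\begin{itemize}
\item[--] an incompressible body with the density of the fluid ($\rho\equiv1$), performing any stroke;
\item[--] a rigid body ($X_t=\mathrm{id}$) of any density, with any tangential velocity $s$.
\end{itemize}

A field $\varphi\in C_c^\infty(\R^n\times\R)$ is called \emph{admissible} if $\Div\varphi=0$ and if, in a neighbourhood of $\{(x,t):x\in S(t)\}$, it has the form $\alpha(t)+B(t)x$ with $B(t)$ skew-symmetric. A \emph{periodic weak solution} of the first three lines of~\eqref{SW} is a $T$-periodic triple $(v,\xi,A)$ with the following properties. The functions $\xi$ and $A$ belong to $L^2(0,T)$. For almost every $t$, the field $v(t)\in H^1_{\rm loc}(\overline{\Omega(t)})$ is solenoidal and has the trace $V+w+s$ on $\pt S(t)$, and
\[
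\int_0^T\!\!\int_{\Omega(t)}|\nabla v|^2\dd x\dd t<\infty .
\]
Finally, after extending $v$ by $V+w$ in $S(t)$, we have for all admissible $\varphi$
\begin{equation}\label{weak}
\iint\rho\,\Bigl[v\cdot\pt_t\varphi+v\cdot\bigl((v-V)\cdot\nabla\varphi\bigr)-Av\cdot\varphi\Bigr]\dd x\dd t
=2\int\!\!\int_{\Omega(t)}D(v):D(\varphi)\dd x\dd t .
\end{equation}
This is the usual formulation, obtained by multiplying the first line of~\eqref{SW} by $\varphi$ and adding the third one.

\begin{theorem}\label{thm:main}
Let $n=2$ or $n=3$, and let $T>0$. For every stroke satisfying~\eqref{M}, there exists a periodic weak solution $(v,\xi,A)$ such that the fluid is at rest at infinity, in the sense that
\begin{equation}\label{rest}
\lim_{R\to\infty}\int_0^T\!\!\int_{\mathbb S^{n-1}}|v(R\sigma,t)|^2\dd\sigma\dd t=0 .
\end{equation}
In particular, this holds for every stroke of a body having the density of the fluid, and for every periodic tangential velocity on a rigid body.
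\end{theorem}

\begin{remark}
The orientation $Q$ and the position $h$ of the swimmer in the laboratory are given by $Q'=QA$, $h'=Q\xi$, with $Q(0)=I$ and $h(0)=0$. For a periodic gait,
\[
Q(t+T)=Q(T)Q(t),\qquad h(t+T)=h(T)+Q(T)h(t).
\]
Thus each stroke displaces the body by the same isometry. The successive positions lie on a line or a circle if $n=2$, and on a (possibly degenerate) helix if $n=3$. When $Q(T)=I$, Galilean boosts preserve periodicity and~\eqref{weak}, and they can give $h(T)$ any value. Exactly one of the boosted solutions satisfies~\eqref{rest}.
\end{remark}

\begin{remark}
The second condition in~\eqref{M} limits the energy that a body can supply to its own rotation by varying its moment of inertia. We do not know whether~\eqref{M} can be dispensed with for deformable bodies of general density. The theorem makes no claim on the uniqueness or the stability of the gait, and it does not decide for which strokes the net displacement is nonzero.
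\end{remark}

The two-dimensional case rests on a result that does not involve the body. Fix a radial function $\theta\in C_c^\infty(\{1<|x|<2\})$ with $\theta\ge0$ and $\int\theta=1$, and set
\[
\theta_R=R^{-n}\theta(\cdot/R),\qquad m_R(u)=\int\theta_R\,u\dd x,\qquad \langle f\rangle=\frac1T\int_0^Tf\dd t .
\]

\begin{theorem}\label{thm:far}
Let $z\in L^2_{\rm loc}\bigl(\R;H^1_{\rm loc}(\R^2)\bigr)$ be solenoidal and $T$-periodic, with $\nabla z\in L^2(\R^2\times(0,T))$. Suppose that, for some $R_0>0$,
\begin{equation}\label{NSz}
\iint\bigl(z\cdot\pt_t\varphi-(z\cdot\nabla z)\cdot\varphi-\nabla z:\nabla\varphi\bigr)\dd x\dd t=0
\end{equation}
for all solenoidal $\varphi\in C_c^\infty(\{|x|>R_0\}\times\R)$, and that
\begin{equation}\label{hyp-osc}
\bigl\|m_R(z)-\langle m_R(z)\rangle\bigr\|_{L^2(0,T)}=O(R^{-1/2})\qquad\text{as }R\to\infty .
\end{equation}
Then there is a constant vector $z_\infty$ such that $m_R(z)\to z_\infty$ in $L^2(0,T)$ as $R\to\infty$.
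\end{theorem}

Some condition like~\eqref{hyp-osc} is needed, to rule out the uniform oscillating flows $z=z(t)$.

\section{Notations and preliminary estimates}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$, and
\[
\cA_R=\{R<|x|<2R\},\qquad \cA_R^*=\{R/2<|x|<4R\}.
\]
In the plane, $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\pt_2,\pt_1)$. The constants implied by $\lesssim$ depend only on the stroke and on auxiliary functions fixed once and for all. In Subsection~\ref{sub:far} they may depend on~$z$.

Let $\cV(t)$ be the space of solenoidal fields $u\in H^1_{\rm loc}(\R^n)$, with $\nabla u\in L^2(\R^n)$, that coincide on $S(t)$ with a rigid field. This rigid field is always denoted by $V=\xi+Ax$, and we put $U=u-V$. The Poincar\'e inequality, applied on dyadic balls, and the trace inequality give for $R\ge1$ and any $u$ with $\nabla u\in L^2$
\begin{gather}
|m_R(u)-m_1(u)|+R^{-n/2}\|u-m_1(u)\|_{L^2(B_R)}\lesssim\log(2R)\,\|\nabla u\|_2,\label{poinc}\\
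\int_{\mathbb S^{n-1}}|u(R\sigma)-m_R(u)|^2\dd\sigma\lesssim\int_{\cA_R}|\nabla u|^2\dd x.\label{trace}
\end{gather}
If $u\in\cV(t)$, then restricting to $S(t)$ we also get
\begin{equation}\label{rigid}
|S_0|\,|A|^2\le\|\nabla u\|_2^2,\qquad |\xi-m_1(u)|+\|U\|_{H^1(B_1)}\lesssim\|\nabla u\|_2 .
\end{equation}

\paragraph{Differences of mean values.}
Let $g$ be the Newtonian potential of $\theta_1-\theta_2$, so that $\Delta g=\theta_1-\theta_2$. By Newton's theorem, $g$ is constant near $\overline{B_1}$ and vanishes near $\{|x|\ge4\}$. For $e\in\R^n$ we set
\[
Y_e=(\Delta g)\,e-\nabla(e\cdot\nabla g),\qquad Y_{R,e}=R^{-n}Y_e(\cdot/R).
\]
The field $Y_{R,e}$ is smooth, solenoidal and supported in $\{R<|x|<4R\}$. For every solenoidal $u\in L^2_{\rm loc}(\R^n)$,
\begin{equation}\label{Y}
\int u\cdot Y_{R,e}\dd x=e\cdot\bigl(m_R(u)-m_{2R}(u)\bigr).
\end{equation}

\paragraph{The lifting of the stroke.}
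The next lemma is Hopf's construction (see~\cite[Section IX.4]{Gbook}), with time as a parameter. It was used for steady self-propulsion in~\cite{NRS}.

\begin{lemma}\label{lem:hopf}
For every $\gamma>0$ there is a smooth $T$-periodic solenoidal field $W$ on $\{(x,t):x\in\overline{\Omega(t)}\}$, supported in $B_1$, such that $W=w+s$ on $\pt S(t)$ and
\begin{equation}\label{hopf}
\bigl\|\,|W|\,|U|\,\bigr\|_{L^2(\Omega(t))}\le\gamma\|\nabla u\|_2\qquad\text{for all $t$ and all }u\in\cV(t).
\end{equation}
\end{lemma}

\begin{proof}
Each component of $S(t)$ has a connected boundary and a constant volume. Hence $w+s$ has zero flux through each component of $\pt S(t)$. So there is a smooth $T$-periodic potential $\Psi$ with $\curl\Psi=w+s$ on $\pt S(t)$, where $\curl$ means $\nabla^\perp$ if $n=2$. Indeed, the normal component is matched by solving a Poisson equation on $\pt S(t)$, and the tangential one by prescribing the normal derivative of $\Psi$.

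Let $d$ be the distance to $S(t)$. For small $\delta>0$, take a smooth function $\beta:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[\delta,\infty)$, with $|\beta'(r)|\le\delta/r$. Then $W=\curl(\beta(d)\Psi)$ satisfies $|W|\lesssim\delta/d$. Since $U$ vanishes on $S(t)$, Hardy's inequality gives $\|U/d\|_{L^2(B_1\cap\Omega(t))}\lesssim\|U\|_{H^1(B_1)}$, uniformly in $t$. By~\eqref{rigid}, it is enough to choose $\delta$ small.
\end{proof}

We extend $W$ by $w$ in $S(t)$, and we will look for solutions of the form
\[
v=u+W,\qquad u(t)\in\cV(t),\qquad\text{so that}\quad v-V=U+W .
\]
Derivatives of $W$ are always taken separately in $S(t)$ and in $\Omega(t)$. The normal component of $W$ on $\pt S(t)$ is the normal speed of the boundary, while $U$ is solenoidal and vanishes on $S(t)$. Therefore the transport theorem gives
\begin{equation}\label{transport}
\frac{\mathrm d}{\mathrm dt}\int\rho F\dd x=\int\rho\,\bigl(\pt_tF+(U+W)\cdot\nabla F\bigr)\dd x
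\end{equation}
for every $F$ that has bounded support in $x$ and is smooth up to $\pt S(t)$ on each side. In the same way, for any smooth function $k=k(x)$,
\begin{equation}\label{excess}
\int\rho\,W\cdot\nabla k\dd x
=\frac{\mathrm d}{\mathrm dt}\int_{S(t)}\rho k\dd x-\int_{\pt S(t)}k\,w\cdot\nu\dd\sigma
=\frac{\mathrm d}{\mathrm dt}\int(\rho-1)k\dd x .
\end{equation}

\paragraph{A moving basis.}
Let $\mathcal D$ be the space of smooth solenoidal fields with compact support in $\Omega(0)$. We exhaust $\Omega(0)$ by compact sets and choose, among the elements of $\mathcal D$ supported in each of them, a countable subset that is dense for the $C^1$ norm. We add the fields $Y_{2^k,e_i}$, for $k\ge0$ and $1\le i\le n$. From this countable family we extract a linearly independent sequence $(\eta_j)_{j>d_n}$ with the same span, where $d_n=n(n+1)/2$. For $j>d_n$, we define $\varphi_j$ by the Piola transform
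\[
\varphi_j(\cdot,t)=\Bigl(\frac{\nabla X_t\,\eta_j}{\det\nabla X_t}\Bigr)\circ X_t^{-1}.
\]
For $j\le d_n$, we take time-independent solenoidal fields $\varphi_j\in C_c^\infty(\R^n)$ that agree in $B_1$ with a basis of the rigid fields.

The $\varphi_j$ are smooth and $T$-periodic. For each $t$ they are linearly independent elements of $\cV(t)$. Each $Y_{2^k,e_i}$ is a finite combination of them with constant coefficients. An admissible field is the sum of a combination of $\varphi_1,\dots,\varphi_{d_n}$ and of the Piola transform of a smooth curve in $\mathcal D$. Hence it is a limit in $C^1$, with supports in a fixed compact set, of finite sums $\sum\beta_j(t)\varphi_j$ with $\beta_j\in C_c^\infty(\R)$.

\begin{lemma}\label{lem:comp}
Let $J$ be a bounded interval, and let $u_k(t)\in\cV(t)$ for almost every $t\in J$. Assume that
\begin{itemize}
\item[(i)] $\nabla u_k$ is bounded in $L^2(\R^n\times J)$;
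\item[(ii)] for each $j$, the sequence $\int\rho\,u_k\cdot\varphi_j\dd x$ is bounded in $W^{1,1}(J)$;
\item[(iii)] the sequence $m_1(u_k)$ is relatively compact in $L^2(J)$.
\end{itemize}
Then a subsequence of $u_k$ converges in $L^2(B_R\times J)$ for every $R$. Moreover, {\rm(iii)} follows from {\rm(ii)} if $\sup_k\|m_R(u_k)\|_{L^2(J)}\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
We claim that, given $R\ge1$ and $\delta>0$, there is $N$ such that, for all $t$ and all $u\in\cV(t)$,
\begin{equation}\label{fried}
\|u\|_{L^2(B_R)}\le\delta\|\nabla u\|_2+N|m_1(u)|+N\sum_{j\le N}\Bigl|\int\rho\,u\cdot\varphi_j\dd x\Bigr| .
\end{equation}
Otherwise, we find times $t_N\in[0,T]$ and fields in $\cV(t_N)$, normalised in $L^2(B_R)$, that violate~\eqref{fried}. By Rellich's theorem we obtain in the limit a time $t$ and a field $u\in\cV(t)$, $u\ne0$, with $m_1(u)=0$ and $\int\rho\,u\cdot\varphi_j\dd x=0$ for all $j$.

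By de Rham's theorem, $u$ is the gradient of a single-valued harmonic function in $\{|x|>1\}$. Its flux through spheres vanishes and $\nabla u\in L^2$, so the expansion in spherical harmonics gives $u=c+O(|x|^{-n})$. The remainder has zero spherical means, whence $c=m_1(u)=0$ and $u\in L^2(\R^n)$. After subtracting a combination of $\varphi_1,\dots,\varphi_{d_n}$, we get a solenoidal field in $L^2(\Omega(t))$ with zero trace. Such a field is a limit in $L^2$ of smooth solenoidal fields with compact support in $\Omega(t)$ \cite[Section III.2]{Gbook}. So $u$ lies in the closed span of the $\varphi_j(\cdot,t)$ in $L^2$, and $\int\rho|u|^2\dd x=0$. This contradiction proves~\eqref{fried}.

The embedding $W^{1,1}(J)\subset L^2(J)$ is compact. Hence, along a subsequence, all the sequences in (ii) and (iii) converge in $L^2(J)$. Applying~\eqref{fried} to $u_k-u_l$ yields the first assertion. For the second one, observe that $m_1(u_k)-m_{2^l}(u_k)$ is relatively compact in $L^2(J)$ for each fixed $l$, by~\eqref{Y} and~(ii).
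\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:far}}

\subsection{The damped problem}\label{sub:damped}

For $0\le\varepsilon\le1$, we consider the following problem for $u(t)\in\cV(t)$ and $v=u+W$:
\begin{equation}\tag{SW$_\varepsilon$}\label{SWe}
\iint\rho\,\Bigl[v\cdot\pt_t\varphi+v\cdot\bigl((U+W)\cdot\nabla\varphi\bigr)-(Av+\varepsilon u)\cdot\varphi\Bigr]\dd x\dd t
=2\int\!\!\int_{\Omega(t)}D(v):D(\varphi)\dd x\dd t
\end{equation}
for all admissible $\varphi$. When $\varepsilon=0$, this is~\eqref{weak}. Two properties of this problem will be used repeatedly.

\emph{Galilean invariance.} If $u$ solves~\eqref{SWe} and $c=c(t)$ solves
\begin{equation}\label{boost}
c'+Ac+\varepsilon c=0,
\end{equation}
then $u-c$ also solves~\eqref{SWe}. Indeed, $A$, $U$ and $D(v)$ are unchanged, and the terms containing $c$ cancel by~\eqref{transport}, applied to the components of $\varphi$.

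\emph{Passage to the limit.} If a sequence of solutions is bounded in $L^2(J;H^1(B_R))$ for all $R$, then taking $\varphi=\beta(t)\varphi_j$ shows that it satisfies condition (ii) of Lemma~\ref{lem:comp}. If it also converges in $L^2(B_R\times J)$ for all $R$, then $\xi$ and $A$ converge in $L^2(J)$. We can then pass to the limit in every term of~\eqref{SWe}.

\begin{proposition}\label{prop:damped}
The lifting $W$ can be chosen so that, for each $\varepsilon\in(0,1]$, problem~\eqref{SWe} has a $T$-periodic solution $u_\varepsilon\in L^\infty(\R;L^2(\R^n))$ with
\begin{equation}\label{unif}
\int_0^T\|\nabla u_\varepsilon\|_2^2\dd t\le C_0,
\end{equation}
where $C_0$ is independent of $\varepsilon$.
\end{proposition}

\begin{proof}
We look for $u=\sum_{j\le N}\alpha_j(t)\varphi_j$ such that, for $j\le N$,
\begin{equation}\label{galerkin}
\int\rho\,\bigl(\pt_tv+(U+W)\cdot\nabla v+Av+\varepsilon u\bigr)\cdot\varphi_j\dd x
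+2\int_{\Omega(t)}D(v):D(\varphi_j)\dd x=0 .
\end{equation}
The matrix $\int\rho\,\varphi_i\cdot\varphi_j\dd x$ is invertible, so this is a system of ordinary differential equations with smooth periodic coefficients. We multiply~\eqref{galerkin} by $\alpha_j$ and sum over $j$. Using~\eqref{transport}, $Au\cdot u=0$ and $2\|D(u)\|_2^2=\|\nabla u\|_2^2$, we find
\begin{equation}\label{en-id}
\frac12\frac{\mathrm d}{\mathrm dt}\int\rho|u|^2\dd x+\varepsilon\int\rho|u|^2\dd x+\|\nabla u\|_2^2+\mathcal I(U)+\mathcal I(V)
=-2\int_{\Omega(t)}D(W):D(u)\dd x,
\end{equation}
where
\[
\mathcal I(F)=\int\rho\,\bigl(\pt_tW+(U+W)\cdot\nabla W+AW\bigr)\cdot F\dd x .
\]
Below, $C$ is independent of the parameter $\gamma$ of Lemma~\ref{lem:hopf}, while $C_\gamma$ may depend on it.

The field $U$ vanishes on $S(t)$, and $\int(U\cdot\nabla W)\cdot U\dd x=-\int(U\cdot\nabla U)\cdot W\dd x$. So~\eqref{rigid} and~\eqref{hopf} give
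\[
|\mathcal I(U)|\le C\gamma\|\nabla u\|_2^2+C_\gamma\|\nabla u\|_2 .
\]
The term $\mathcal I(V)$ needs more care: $\xi$ is not controlled by $\|\nabla u\|_2$ when $n=2$, and $V$ does not vanish on the body. By~\eqref{excess} and the first condition in~\eqref{M}, we have $\int\rho W\dd x=0$ for all $t$. Together with~\eqref{transport}, this shows that $\xi$ does not contribute to $\mathcal I(V)$. Applying~\eqref{transport} to $F=W_ix_j$, and using $W\cdot AW=0$, we obtain
\[
\mathcal I(V)=\sum_{i,j}A_{ij}\frac{\mathrm d}{\mathrm dt}\int\rho\,W_ix_j\dd x-\int W\cdot AU\dd x+\int\rho\,AW\cdot Ax\dd x .
\]
The first two terms are bounded in absolute value by $C_\gamma\|\nabla u\|_2$ and $C\gamma\|\nabla u\|_2^2$. For the third one, we use~\eqref{excess} with $k=|Bx|^2/2$. By~\eqref{M}, compactness and~\eqref{rigid}, there is $\lambda\in(0,1/3)$, independent of $\gamma$, such that
\[
\int\rho\,AW\cdot Ax\dd x=\frac12\Bigl(\frac{\mathrm d}{\mathrm dt}\int(\rho-1)|Bx|^2\dd x\Bigr)\Big|_{B=A(t)}
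\ge-(1-3\lambda)|S_0|\,|A|^2\ge-(1-3\lambda)\|\nabla u\|_2^2 .
\]
We now fix $\gamma$ so small that the terms $C\gamma\|\nabla u\|_2^2$ add up to at most $\lambda\|\nabla u\|_2^2$. Then~\eqref{en-id} and Young's inequality give
\begin{equation}\label{en-ineq}
\frac12\frac{\mathrm d}{\mathrm dt}\int\rho|u|^2\dd x+\varepsilon\int\rho|u|^2\dd x+\lambda\|\nabla u\|_2^2\le C_1,
\end{equation}
with $C_1$ independent of $N$ and $\varepsilon$.

It follows that the solutions of~\eqref{galerkin} exist for all $t\ge0$, and that the time-$T$ map sends the ellipsoid $\{\int\rho(\cdot,0)|u|^2\dd x\le C_1/\varepsilon\}$ into itself. Brouwer's theorem provides a periodic solution $u^{(N)}$. It is bounded in $L^\infty(\R;L^2)$ uniformly in $N$. Integrating~\eqref{en-ineq} over a period, we see that it satisfies~\eqref{unif} with $C_0=C_1T/\lambda$.

By~\eqref{transport}, $u^{(N)}$ satisfies~\eqref{SWe} for $\varphi=\beta(t)\varphi_j$, $j\le N$. Moreover, $|m_R(u^{(N)})|\lesssim R^{-n/2}\|u^{(N)}\|_2$. So Lemma~\ref{lem:comp} applies, and we can let $N\to\infty$ along a subsequence. The limit satisfies~\eqref{SWe} for all $\varphi=\beta(t)\varphi_j$, and by density for all admissible $\varphi$.
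\end{proof}

\subsection{The mean velocity at large distances}\label{sub:means}

In this subsection $n=2$. We identify $\R^2$ with $\mathbb C$, so that the matrix $A_\varepsilon(t)$ is the multiplication by $i\vartheta_\varepsilon'(t)$, for a real function $\vartheta_\varepsilon$ with $\vartheta_\varepsilon(0)=0$. We put
\[
E_\varepsilon(t)=e^{\varepsilon t+i\vartheta_\varepsilon(t)},\qquad \Lambda_\varepsilon=E_\varepsilon(T),
\qquad\text{so that}\quad E_\varepsilon(t+T)=\Lambda_\varepsilon E_\varepsilon(t).
\]

\begin{lemma}\label{lem:ode}
For $R\ge1$, the function $m_R=m_R(u_\varepsilon)$ is absolutely continuous and, uniformly in $\varepsilon$,
\begin{equation}\label{ode}
\|m_R'+A_\varepsilon m_R+\varepsilon m_R\|_{L^1(0,T)}\lesssim R^{-1/2}.
\end{equation}
Consequently,
\begin{equation}\label{floquet}
|\Lambda_\varepsilon-1|\,\sup_t|m_R(t)|\lesssim R^{-1/2}.
\end{equation}
\end{lemma}

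\begin{proof}
We drop the index $\varepsilon$, set $d_R=m_R-m_{2R}$, and take $\varphi=\beta(t)Y_{R,e}$ in~\eqref{SWe}, with $|e|=1$. On the support of $Y_{R,e}$ we have $\rho=1$ and $v=u$. Thus, by~\eqref{Y},
\[
e\cdot(d_R'+\varepsilon d_R)=\int\bigl(Ax\cdot\nabla u-Au\bigr)\cdot Y_{R,e}\dd x
-\int\bigl((u-\xi)\cdot\nabla u\bigr)\cdot Y_{R,e}\dd x-\int\nabla u:\nabla Y_{R,e}\dd x .
\]
The field $Ax\cdot\nabla u-Au$ is solenoidal, so~\eqref{Y} applies to it. Since $\theta$ is radial, the first integral equals $-e\cdot Ad_R$. By~\eqref{poinc} and~\eqref{rigid}, $\|u-\xi\|_{L^2(B_{4R})}\lesssim R\log(2R)\|\nabla u\|_2$. Therefore
\[
|d_R'+Ad_R+\varepsilon d_R|\lesssim R^{-1}\log(2R)\,\|\nabla u\|_2^2+R^{-2}\|\nabla u\|_2 .
\]
As $u\in L^\infty(\R;L^2)$, the series $m_R=\sum_{k\ge0}d_{2^kR}$ converges in $L^\infty(\R)$. Summing and using~\eqref{unif}, we get~\eqref{ode}. To obtain~\eqref{floquet}, we integrate $(Em_R)'=E\,(m_R'+Am_R+\varepsilon m_R)$ over $[t,t+T]$ and use the periodicity of $m_R$.
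\end{proof}

\subsection{Convergence of $\{u_\varepsilon\}$}\label{sub:conv}

We let $\varepsilon\to0$ along a sequence, and we extract subsequences without further mention. When $n=2$ we may assume that $\Lambda_\varepsilon\to\Lambda$, with $|\Lambda|=1$.

\paragraph{The case $n=3$, and the non-resonant plane case.}
Suppose that $n=3$, or that $n=2$ and $\Lambda\ne1$. Then there is a constant $C$ such that, for all small $\varepsilon$ and all $R\ge1$,
\begin{equation}\label{tight}
\|m_R(u_\varepsilon)\|_{L^2(0,T)}\le CR^{-1/2}.
\end{equation}
For $n=3$ this follows from~\eqref{unif} and the Sobolev inequality $\|u_\varepsilon\|_6\lesssim\|\nabla u_\varepsilon\|_2$. For $n=2$ it follows from~\eqref{floquet}.

By~\eqref{poinc}, $u_\varepsilon$ is then bounded in $L^2(0,T;H^1(B_R))$ for every $R$, and Lemma~\ref{lem:comp} applies. The limit $u$ is a periodic solution of (SW$_0$) that satisfies~\eqref{unif} and~\eqref{tight}. Hence $v=u+W$ is a periodic weak solution. Since $v=u$ outside $B_1$, condition~\eqref{rest} follows from~\eqref{trace} and~\eqref{tight}. This proves Theorem~\ref{thm:main} in these cases.

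\paragraph{The resonant plane case.}
Suppose now that $n=2$ and $\Lambda=1$. We have no bound on $m_1(u_\varepsilon)$, so we boost the solutions. By~\eqref{unif}, we can choose $t_\varepsilon\in[0,T]$, outside any given null set, with $\|\nabla u_\varepsilon(t_\varepsilon)\|_2\lesssim1$. Let $c_\varepsilon$ be the solution of~\eqref{boost} with $c_\varepsilon(t_\varepsilon)=m_1(u_\varepsilon(t_\varepsilon))$. The field
\[
\tilde u_\varepsilon=u_\varepsilon-c_\varepsilon
\]
solves~\eqref{SWe}, and its mean values satisfy~\eqref{ode} on every interval of length $T$. As $m_1(\tilde u_\varepsilon)$ vanishes at $t_\varepsilon$, it is bounded in $L^\infty(J)$ for each bounded interval $J$. Since $A_\varepsilon$ is bounded in $L^2(J)$, it is also bounded in $W^{1,1}(J)$. By~\eqref{poinc} and Lemma~\ref{lem:comp}, $\tilde u_\varepsilon$ converges in $L^2_{\rm loc}(\R^2\times\R)$ to a solution $u$ of (SW$_0$), which satisfies~\eqref{unif}.

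The boost destroys periodicity, but this defect disappears in the limit. Indeed, $E_\varepsilon c_\varepsilon$ is constant, so that
\[
\tilde u_\varepsilon(t+T)-\tilde u_\varepsilon(t)=(1-\Lambda_\varepsilon^{-1})\,c_\varepsilon(t),
\qquad |c_\varepsilon(t)|=e^{-\varepsilon(t-t_\varepsilon)}|m_1(u_\varepsilon(t_\varepsilon))| .
\]
By~\eqref{floquet} and~\eqref{poinc}, for every dyadic $R\ge1$,
\[
|\Lambda_\varepsilon-1|\,|m_1(u_\varepsilon(t_\varepsilon))|\lesssim R^{-1/2}+|\Lambda_\varepsilon-1|\log(2R).
\]
Letting first $\varepsilon\to0$ and then $R\to\infty$, we conclude that $u$ is $T$-periodic.

Finally, $A_\varepsilon\to A$ in $L^2_{\rm loc}(\R)$. So $E_\varepsilon$ converges locally uniformly to the rotation $Q$ defined by $Q'=QA$, $Q(0)=I$. We have $Q(T)=I$, because $\Lambda=1$. By~\eqref{ode}, the oscillation of $E_\varepsilon m_R(\tilde u_\varepsilon)$ on $[0,T]$ is $O(R^{-1/2})$. In the limit, this gives
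\begin{equation}\label{osc}
\bigl\|Qm_R(u)-\langle Qm_R(u)\rangle\bigr\|_{L^2(0,T)}\lesssim R^{-1/2},\qquad R\ge1 .
\end{equation}
It remains to show that $\langle Qm_R(u)\rangle$ has a limit as $R\to\infty$. This will follow from Theorem~\ref{thm:far}.

\subsection{Asymptotic behavior of plane periodic flows as $|x|\to\infty$}\label{sub:far}

This subsection contains the proof of Theorem~\ref{thm:far}. All radii are assumed to be large. We split $z$ into its mean and oscillating parts,
\[
Z=\langle z\rangle,\qquad z^\sharp=z-Z .
\]
A bar denotes the average over the circle $|x|=r$, and we set $\mu(r)=\overline Z(r)$. Since $\langle m_R(z)\rangle$ is an average of $\mu$ over $[R,2R]$, it suffices, by~\eqref{hyp-osc}, to prove that $\mu(r)$ has a finite limit as $r\to\infty$.

\paragraph{Decay of the oscillating part.}
We first show that
\begin{equation}\label{sharp}
\|z^\sharp\|_{L^2(\cA_R\times(0,T))}\lesssim R^{5/6}.
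\end{equation}
Let $\ell=R^{5/6}$, $x_0\in\cA_R$ and $k=\theta_\ell(\cdot-x_0)-\theta_R$. As $\int k=0$, the Biot--Savart law gives
\begin{equation}\label{BS}
(\theta_\ell*z)(x_0)-m_R(z)=\int kz\dd x=\int(\curl z)\,\eta\dd x,
\qquad \eta=-\frac{x^\perp}{2\pi|x|^2}*k .
\end{equation}
We have $|\nabla^j\eta|\lesssim\ell^{-1-j}$ in $\R^2$ for $j\le2$, and $|\eta(x)|\lesssim R|x|^{-2}$ for $|x|\ge10R$. Let $\chi$ be a standard cut-off function, supported in $\{R^{2/3}<|x|<2R^{7/6}\}$ and equal to one on $\{2R^{2/3}\le|x|\le R^{7/6}\}$. Then
\[
\|(1-\chi)\eta\|_2\lesssim R^{-1/6},\qquad |\nabla(\chi\eta)|+|\Delta(\chi\eta)|\lesssim R^{-3/2}.
\]
By the first bound, the contribution of $(1-\chi)\eta$ to~\eqref{BS} is $O(R^{-1/6})$ in $L^2(0,T)$. For the other part, we use the vorticity form of~\eqref{NSz}:
\[
\frac{\mathrm d}{\mathrm dt}\int(\curl z)\,\chi\eta\dd x=\int(\curl z)\bigl(\Delta(\chi\eta)+z\cdot\nabla(\chi\eta)\bigr)\dd x .
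\]
By~\eqref{poinc}, the right-hand side is $O(R^{-3/2}R^{7/6}\log R)=O(R^{-1/6})$ in $L^1(0,T)$. Subtracting the time averages in~\eqref{BS} and using~\eqref{hyp-osc}, we get
\[
\|(\theta_\ell*z^\sharp)(x_0)\|_{L^2(0,T)}\lesssim R^{-1/6},\qquad x_0\in\cA_R .
\]
Since $\|z^\sharp-\theta_\ell*z^\sharp\|_2\lesssim\ell\,\|\nabla z^\sharp\|_2$, estimate~\eqref{sharp} follows.

Ladyzhenskaya's inequality on $\cA_R$ now yields $\|z^\sharp\|_{L^2(0,T;L^4(\cA_R))}\lesssim R^{5/12}$. Therefore the force $f=-\langle z^\sharp\cdot\nabla z^\sharp\rangle$ satisfies
\begin{equation}\label{f}
\|f\|_{L^{4/3}(\cA_R)}\lesssim R^{5/12},\qquad \int_{\cA_R}\frac{|f|}{|x|}\dd x\lesssim R^{-1/12}.
\end{equation}

\paragraph{The averaged equations.}
Averaging~\eqref{NSz} in time and applying de Rham's theorem, we find a pressure $P$ such that
\begin{equation}\label{mean-eq}
-\Delta Z+Z\cdot\nabla Z+\nabla P=f,\qquad \Div Z=0\qquad\text{for }|x|>R_0 .
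\end{equation}
Write $Z=\nabla^\perp\psi$, $\omega=\curl Z=\Delta\psi$ and $\Phi=P+\frac12|Z|^2$. Then~\eqref{mean-eq} reads
\begin{equation}\label{bern}
\nabla\Phi=\omega\nabla\psi+\nabla^\perp\omega+f .
\end{equation}
Let $e(R)=\|\nabla Z\|_{L^2(\cA_R^*)}$, which tends to zero. The Sobolev--Poincar\'e and trace inequalities give
\begin{equation}\label{slow}
R^{-1/2}\|Z-\mu(R)\|_{L^4(\cA_R^*)}+\sup_{R\le r\le2R}\Bigl(\overline{|Z-\mu(R)|^2}(r)\Bigr)^{1/2}\lesssim e(R).
\end{equation}
In particular, the oscillation of $\mu$ on $[R,2R]$ tends to zero, and $|\mu(R)|\lesssim\log R$.

By the interior regularity of the Stokes system \cite[Section IV.4]{Gbook}, we have $Z\in W^{2,4/3}_{\rm loc}$ and $P\in W^{1,4/3}_{\rm loc}$ in $\{|x|>R_0\}$. The corresponding estimate, rescaled and applied to $Z$ minus its mean value, is
\[
\|\nabla P\|_{L^{4/3}(\cA_R)}\lesssim\|f-Z\cdot\nabla Z\|_{L^{4/3}(\cA_R^*)}+R^{-1}\|\nabla Z\|_{L^{4/3}(\cA_R^*)} .
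\]
Combining it with~\eqref{f}, \eqref{slow} and H\"older's inequality, we obtain
\begin{equation}\label{gradPhi}
\frac1R\int_{\cA_R}|\nabla\Phi|\dd x\lesssim\bigl(1+|\mu(R)|\bigr)e(R)+R^{-1/12}.
\end{equation}

We need two more facts. The first one is
\begin{equation}\label{psi}
\psi(x)=-\mu(|x|)^\perp\cdot x+o(|x|)\qquad\text{as }|x|\to\infty .
\end{equation}
Indeed, by~\eqref{slow} and Morrey's inequality, the function $\psi+\mu(R)^\perp\cdot x$ has oscillation $O(Re(R))$ on $\cA_R$. Its circular mean is $\overline\psi$, and $\overline\psi{}'=\overline{(Z-\mu)\cdot e_\phi}\to0$, where $(r,\phi)$ are polar coordinates. Thus $\overline\psi=o(r)$, and~\eqref{psi} follows.

The second fact is that $\overline P$ has a finite limit $P_\infty$. Here we follow Gilbarg and Weinberger~\cite{GW}. Since $\Div Z=0$, we have $(Z\cdot\nabla Z)\cdot e_r=-r^{-1}Z^\perp\cdot\pt_\phi Z$ and $\Delta Z\cdot e_r=-r^{-1}\pt_\phi\omega$. So~\eqref{mean-eq} and Wirtinger's inequality give
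\[
\bigl|\overline P{}'\bigr|=\Bigl|\frac1r\,\overline{(Z-\mu)^\perp\cdot\pt_\phi Z}+\overline{f\cdot e_r}\Bigr|\le r\,\overline{|\nabla Z|^2}+\overline{|f|},
\]
which is integrable at infinity by~\eqref{f}. Using~\eqref{slow} again, we deduce that
\begin{equation}\label{Phibar}
\overline\Phi(r)=P_\infty+\tfrac12|\mu(r)|^2+o(1).
\end{equation}

\paragraph{The Bernoulli law along a stream tube.}
The key step is the following lemma.

\begin{lemma}\label{lem:tube}
For all $a>0$ and $\delta>0$ there is $r_0$ with the following property. If $r_0\le r_1\le r_2$ and $|\mu|\ge a$ on $[r_1,2r_2]$, then $\bigl||\mu(r_2)|-|\mu(r_1)|\bigr|\le\delta$.
\end{lemma}

\begin{proof}
By~\eqref{slow} we may assume that $r_2\ge2r_1$. Let $G:\R\to[0,1]$ be smooth, with $G=0$ on $(-\infty,-1]$ and $G=1$ on $[1,\infty)$. In the annulus $r_1\le|x|\le2r_2$ we define
\[
H=G\bigl(\psi/|x|^\kappa\bigr),\quad \kappa=\frac{17}{18},
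\qquad
K=\begin{cases}\nabla^\perp H&\text{if }x\cdot\mu(|x|)>0,\\0&\text{otherwise}.\end{cases}
\]
At the points $x=\pm r\mu(r)^\perp/|\mu(r)|$, formula~\eqref{psi} gives $\mp\psi\ge ar/2>r^\kappa$, provided $r_0$ is large. So $H$ is locally constant near these points. Hence $K$ is a continuous solenoidal field of class $H^1$.

When the half-circle $\{|x|=r,\ x\cdot\mu(r)>0\}$ is run counterclockwise, $H$ goes from $1$ to $0$. Let $x_r$ be its starting point. For almost every $r$, an integration by parts on this half-circle gives
\[
b(r):=\int_{|x|=r}\Phi\,K\cdot e_r\dd\sigma=-\int\Phi\,\pt_\phi H\dd\phi=\Phi(x_r)+\int H\,\pt_\phi\Phi\dd\phi .
\]
Thus $|b(r)-\overline\Phi(r)|\le2\int_{|x|=r}|\nabla\Phi|\dd\sigma$. Let $b_i$ be the average of $b$ over $[r_i,2r_i]$. By~\eqref{slow}, \eqref{gradPhi} and~\eqref{Phibar},
\begin{equation}\label{ends}
b_i=P_\infty+\tfrac12|\mu(r_i)|^2+o(1)\bigl(1+|\mu(r_i)|\bigr),\qquad i=1,2,
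\end{equation}
where $o(1)\to0$ as $r_0\to\infty$, uniformly in $r_1$ and $r_2$.

Let $\zeta=\zeta(|x|)$ be the continuous function that vanishes outside $[r_1,2r_2]$, equals one on $[2r_1,r_2]$, and is affine in $|x|$ on the two remaining intervals. Since $\Div K=0$, it follows from~\eqref{bern} that
\begin{equation}\label{three}
b_2-b_1=\int\zeta K\cdot\nabla\Phi\dd x
=\int\zeta\,\omega\,K\cdot\nabla\psi\dd x-\int\omega\,\curl(\zeta K)\dd x+\int\zeta K\cdot f\dd x .
\end{equation}
We estimate the three integrands on $\cA_R$, for $R=2^jr_1\le2r_2$, all fields being extended by zero beyond $|x|=2r_2$. On $\cA_R$, the field $K$ is supported in the tube $\Sigma=\{|\psi|<2R^\kappa\}$, and
\[
|K\cdot\nabla\psi|\lesssim\frac{|Z|}{R}\,\mathbf 1_\Sigma,\qquad
|K|\lesssim\frac{1+|Z|}{R^\kappa},\qquad
|\curl(\zeta K)|\lesssim\frac{1+|Z|^2}{R^{2\kappa}}+\frac{|\nabla Z|}{R^\kappa}.
\]
The first bound uses $\nabla^\perp\psi\cdot\nabla\psi=0$: only the derivative of $|x|^{-\kappa}$ contributes.

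The tube carries little kinetic energy. To see this, let $\tau(\psi)$ be the truncation of $\psi$ at the levels $\pm2R^\kappa$. Let $\chi\in C_c^\infty(\cA_R^*)$ be a nonnegative cut-off function, equal to one on $\cA_R$, with $|\nabla\chi|\lesssim1/R$. Then
\[
\int_{\cA_R\cap\Sigma}|Z|^2\dd x\le\int\chi\,\nabla\psi\cdot\nabla\tau(\psi)\dd x
=-\int\tau(\psi)\bigl(\chi\omega+\nabla\chi\cdot\nabla\psi\bigr)\dd x\lesssim R^{1+\kappa}\log R .
\]
We also have $\|Z\|_{L^4(\cA_R)}\lesssim R^{1/2}\log R$, by~\eqref{slow}. Recalling~\eqref{f}, we obtain
\begin{align*}
\int_{\cA_R}|\omega|\,|K\cdot\nabla\psi|\dd x&\lesssim R^{(\kappa-1)/2}(\log R)^{1/2},\\
\int_{\cA_R}|\omega|\,|\curl(\zeta K)|\dd x&\lesssim R^{1-2\kappa}(\log R)^2+R^{-\kappa},\\
\int_{\cA_R}|K|\,|f|\dd x&\lesssim R^{11/12-\kappa}\log R .
\end{align*}
With our choice of $\kappa$, each of these quantities is $O(R^{-1/36}\log R)$. Summing over $j$ in~\eqref{three}, we get $|b_2-b_1|\lesssim r_1^{-1/36}\log r_1$, whatever the value of $r_2$. Together with~\eqref{ends}, this gives
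\[
\bigl||\mu(r_2)|^2-|\mu(r_1)|^2\bigr|\le o(1)\bigl(1+|\mu(r_1)|+|\mu(r_2)|\bigr).
\]
The lemma follows on dividing by $|\mu(r_1)|+|\mu(r_2)|\ge2a$.
\end{proof}

\paragraph{Convergence of the mean velocity.}
If $\mu\to0$, there is nothing to prove. Otherwise, choose $a>0$ such that $3a<\limsup_{r\to\infty}|\mu(r)|\le\infty$, and a large $r_1$ with $|\mu(r_1)|>3a$. Suppose that $|\mu|$ later reaches the value $2a$, for the first time at $r_2$. By~\eqref{slow}, $|\mu|\ge a$ on $[r_1,2r_2]$, and this contradicts Lemma~\ref{lem:tube} with $\delta=a$. So $|\mu|>2a$ on $[r_1,\infty)$. The lemma then shows that $|\mu(r)|$ satisfies the Cauchy criterion, and it converges to a finite positive limit.

For the direction of $\mu$, we use another computation of~\cite{GW}. Write $\mu=|\mu|(\cos\alpha,\sin\alpha)$, so that $\alpha'=\mu^\perp\cdot\mu'/|\mu|^2$. The identity $\pt_rZ=\omega e_\phi+r^{-1}(\pt_\phi Z)^\perp$ gives $\mu'=\overline{\omega e_\phi}$. Averaging the angular component of~\eqref{bern} gives $\overline{\omega Z\cdot e_r}=\overline\omega{}'+\overline{f\cdot e_\phi}$. Hence
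\[
\mu^\perp\cdot\mu'=\overline{\omega\,\mu\cdot e_r}=\overline\omega{}'+\overline{f\cdot e_\phi}-\overline{\omega\,(Z-\mu)\cdot e_r}.
\]
By Wirtinger's inequality and the bound $|\overline\omega|\,|\mu'|\le\overline{\omega^2}$, it follows that
\[
\Bigl|\Bigl(\alpha-\frac{\overline\omega}{|\mu|^2}\Bigr)'\Bigr|\lesssim r\,\overline{|\nabla Z|^2}+\overline{|f|}\qquad\text{on }[r_1,\infty).
\]
The right-hand side is integrable, so $\alpha-\overline\omega/|\mu|^2$ has a limit. As $\omega\in L^2$, we have $\min_{[R,2R]}|\overline\omega|\to0$. By~\eqref{slow}, the oscillation of $\alpha$ on $[R,2R]$ also tends to zero. Hence $\alpha$ converges, and so does $\mu$. Theorem~\ref{thm:far} is proved.

\subsection{Completion of the proof of Theorem \ref{thm:main}}\label{sub:end}

Only the resonant plane case is left. Let $u$ be the periodic solution of (SW$_0$) constructed at the end of Subsection~\ref{sub:conv}. Since $Q(T)=I$, the rotation $Q$ is $T$-periodic. We pass to the inertial frame that follows the mean drift of the body, by setting
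\[
\xi_*=\langle Q\xi\rangle,\qquad q(t)=\int_0^t(Q\xi-\xi_*)\dd t',\qquad
z(y,t)=Q(t)\,u\bigl(Q(t)^{-1}(y-q(t)),t\bigr)-\xi_* .
\]
The functions $q$ and $z$ are $T$-periodic, $z$ is solenoidal in $\R^2$, and $\|\nabla z(t)\|_2=\|\nabla u(t)\|_2$.

The functions $Q$ and $q$ are of class $H^1$ in time. As $u\in L^2_{\rm loc}(\R;H^1_{\rm loc})$, identity (SW$_0$) extends by mollification to solenoidal test fields supported outside $\overline{B_1}$ that are smooth in $x$ and of class $H^1$ in $t$. We can therefore change variables in it, and we find that $z$ satisfies~\eqref{NSz} with $R_0=1+\sup|q|$. Moreover, since $\theta$ is radial,
\[
|m_R(z)+\xi_*-Qm_R(u)|\le\|\theta_R\|_2\,|q|\,\|\nabla u\|_2 ,
\]
and the right-hand side is $O(R^{-1})$ in $L^2(0,T)$. So~\eqref{hyp-osc} follows from~\eqref{osc}.

By Theorem~\ref{thm:far}, $Qm_R(u)$ converges in $L^2(0,T)$ to the constant vector $c_\infty=z_\infty+\xi_*$. The function $c(t)=Q(t)^{-1}c_\infty$ is $T$-periodic and solves~\eqref{boost} with $\varepsilon=0$. Hence $u-c$ is again a periodic solution of (SW$_0$), and now
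\[
m_R(u-c)\to0\qquad\text{in }L^2(0,T)\quad\text{as }R\to\infty .
\]
The triple $(u-c+W,\ \xi-c,\ A)$ is thus a periodic weak solution, and it satisfies~\eqref{rest} by~\eqref{trace}. The proof of Theorem~\ref{thm:main} is complete.

\end{document}
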